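\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Thermodynamic stability window of dark energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the dark energy equilibrium $P=-\epsilon$ is a saddle point of entropy for every fluid that admits it, in every ensemble and however small the region. In contrast, every spherical equilibrium with $-1<P/\epsilon\leq -3/5$, positive temperature and negative definite entropy Hessian is stable at fixed energy against all perturbations, radial or not. Both ends of this window are sharp.
\end{abstract}

\section{Introduction}

The acceleration of the cosmic expansion \cite{Riess,Perlmutter} is often modelled by a fluid with $w=P/\epsilon$ close to $-1$. We ask whether such a fluid can be in stable thermal equilibrium with its own gravitational field.

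Roupas \cite{Roupas23} obtained $P=-\epsilon={\rm const.}$ and de Sitter space as an extremum of entropy, and gave a condition under which a spherical perturbation is unstable. That condition involves the pressure response of an unspecified fluid, and at fixed energy it was not shown that any perturbation meets it. The entropy principle itself is well established \cite{SWZ,FangGao}, and so are general criteria based on its second variation \cite{Roupas13,GSW,FHJ}. These criteria have to be evaluated for each equation of state. With a cosmological constant this has been done for the Newtonian isothermal gas \cite{deVega,Axenides} and for relativistic radiation \cite{RoupasdS}. Without self-gravity, it is known that a constant $w<0$ conflicts with thermodynamic stability \cite{Barboza}, as do $w<-1$ \cite{HL,Buniy} and negative temperature \cite{LL}.

Here the fluid is described by an arbitrary smooth entropy density $s$, with Hessian $s''$. Any cosmological constant is counted as part of the fluid, so $w$ is the local ratio of total pressure to total energy density. With the definitions of section \ref{sec:eq}, we prove the following.

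\begin{itemize}
\item[(A)] An equilibrium with $w=-1$ on an open set is a saddle point of entropy. Every open subset of that set supports infinitely many independent unstable modes.
\item[(B)] An equilibrium is also unstable if $T<0$, if $w<-1$ somewhere, or if $s''$ has a positive eigenvalue somewhere.
\item[(C)] A spherical equilibrium with $T>0$, $s''<0$ and $-1\leq w\leq-3/5$ everywhere is stable, whatever its radius. These hypotheses force $w>-1$ away from the centre.
\item[(D)] For every $w_1>-3/5$ there is an unstable spherical equilibrium with $T>0$, $s''<0$ and $-1<w<w_1$ everywhere.
\end{itemize}

Statement (A) makes the instability of \cite{Roupas23} unconditional. Statement (B) carries the known flat space instabilities over to exact solutions of the Einstein constraints. Neither assumes spherical symmetry. Statements (C) and (D) give the exact range above $w=-1$ in which self-gravity cannot destabilize any fluid.

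The closest precedent for the non-radial part of (C) is the local scalar curvature rigidity of spherical caps, due to Brendle and Marques \cite{BM} and extended to all caps smaller than a hemisphere by Gong and Wei \cite{GW}. In our language, these works treat an exactly de Sitter background with density bounded below by its equilibrium value. Gong and Wei also use a radial foliation and a sum of squares in each multipole. We need an inhomogeneous background and density perturbations of either sign, and we use a different gauge.

Section \ref{sec:eq} sets up the variational problem, section \ref{sec:second} proves (A)--(D), and the last section collects the consequences.

\section{Thermal equilibrium from entropy}\label{sec:eq}

We set $8\pi G=c=k_B=1$. Let $z=(\epsilon,n_1,\dots,n_p)$ list the energy density $\epsilon>0$ and the densities of $p\geq0$ conserved species. The entropy density $s(z)$ is smooth on an open set, with $\partial s/\partial\epsilon\neq0$. It defines the temperature, the chemical potentials and the enthalpy density $W$ by
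\begin{equation}
\frac1T=\frac{\partial s}{\partial\epsilon},\qquad
\frac{\mu_q}{T}=-\frac{\partial s}{\partial n_q},\qquad
W\equiv P+\epsilon=Ts+\sum_q\mu_qn_q .
\end{equation}

A \emph{state} in a compact cavity consists of smooth fields: a spatial metric $g$ with scalar curvature $\mathcal R$, an extrinsic curvature $k$, the densities $z$, and a velocity $v$ with Lorentz factor $\gamma$. We fix the time slicing by ${\rm tr}\,k=0$. The Einstein constraints are then
\begin{equation}\label{eq:con}
\tfrac12\left(\mathcal R-|k|^2\right)=\epsilon+\gamma^2W|v|^2,\qquad {\rm div}\,k=\gamma^2Wv .
\end{equation}
The entropy and particle numbers are $S=\int\gamma s\,d\mathcal V$ and $N_q=\int\gamma n_q\,d\mathcal V$. In the microcanonical ensemble we fix the $N_q$, the induced metric of the wall, and its mean curvature $H$, which determines its quasilocal energy density \cite{BY}. For a spherical wall $H=(2/R)\sqrt{1-2GM/R}$, so the radius and the mass are fixed.

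An \emph{equilibrium} is a static solution $-f^2dt^2+g_\e$, with $f>0$ and $k=v=0$, in which
\begin{equation}\label{eq:tolman}
1/T=\beta f,\qquad \mu_q/T=a_q
\end{equation}
for constants $\beta$, $a_q$. Its field equations are $\mathcal R=2\epsilon$ and
\begin{equation}\label{eq:static}
\nabla_i\nabla_jf-(\nabla^2f)g_{ij}-f\mathcal R_{ij}=-Wfg_{ij}.
\end{equation}
They imply $\nabla^2f=\frac12(\epsilon+3P)f$ and $dP=-W\,d\ln f$. Differentiating (\ref{eq:tolman}) in any spatial direction gives
\begin{equation}\label{eq:hess}
s''\,z'=(\beta f',0,\dots,0).
\end{equation}
For example, $s=n\,\varsigma(\epsilon)$ has $P=-\epsilon$ identically. It admits the de Sitter equilibrium of \cite{Roupas23}, with $f^2=1-\epsilon r^2/3$ and $n=\beta f/\varsigma'(\epsilon)$.

Take a smooth family of states with parameter $\eta$, equal to the equilibrium at $\eta=0$ and with fixed wall metric. Let $h=\delta g$, $\delta z$, $\delta k$, $\delta v$ be its first derivatives. From now on $f$, $P$, $T$, $W$ and $s''$ denote the equilibrium functions of position. Consider
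\begin{equation}
J=S+\sum_qa_qN_q+\beta\oint fH\,dA .
\end{equation}
Taylor's formula and (\ref{eq:tolman}) give
\[
s+\sum_qa_qn_q=\beta f(P+\epsilon)+\tfrac12\eta^2s''(\delta z,\delta z)+O(\eta^3).
\]
We multiply by $\gamma$, eliminate $\epsilon$ with (\ref{eq:con}), and integrate. The result is
\begin{gather}
J=\beta F[g]+\frac{\eta^2}2\int\left[s''(\delta z,\delta z)-\frac{|\delta k|^2+W|\delta v|^2}{T}\right]d\mathcal V+O(\eta^3),\\
F[g]=\int f\left(\tfrac12\mathcal R+P\right)d\mathcal V+\oint fH\,dA .
\end{gather}
At fixed wall metric the Euler--Lagrange equation of $F$ is (\ref{eq:static}). Hence $F[g]=F[g_\e]+\eta^2Q(h)+O(\eta^3)$, with $Q$ a quadratic form. In the microcanonical ensemble $J-S$ is constant, so the equilibrium is an extremum of entropy.

\section{Second order variation}\label{sec:second}

Along a microcanonical family we have found $S=S_\e+\eta^2\delta^2S+O(\eta^3)$, where
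\begin{equation}\label{eq:d2S}
\delta^2S=\beta Q(h)+\frac12\int\left[s''(\delta z,\delta z)-\frac{|\delta k|^2+W|\delta v|^2}{T}\right]d\mathcal V
\end{equation}
and $\delta\epsilon=\frac12\delta\mathcal R$. The functional $J$ is stationary, and it is invariant under diffeomorphisms that fix the wall pointwise. The quadratic form (\ref{eq:d2S}) is therefore unchanged when we add a \emph{pure gauge} perturbation $(h,\delta z)=\mathcal L_X(g_\e,z_\e)$, with $X=0$ on the wall.

We call the equilibrium \emph{unstable} if $\delta^2S>0$ for some microcanonical family. We call it \emph{stable} if $\delta^2S<0$ for every such family whose first order perturbation is not pure gauge.

\subsection{Instability at and below $w=-1$}

Suppose first that $s''(\xi,\xi)>0$ at some point, for a vector $\xi=(\xi_0,\xi_1,\dots,\xi_p)$. The same holds on a small open set $O$. Choose a function $\rho$ on $O$ with $|\nabla\rho|=1$, and a bump function $\chi$ supported in $O$. Put $k=v=0$ and
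\begin{equation}\label{eq:family}
g=\left(1+\eta\,\xi_0\,\omega^{-2}\chi\cos\omega\rho\right)g_\e,\qquad
n_q=n_{q,\e}+\eta\,\xi_q\,\chi\cos\omega\rho+c_q(\eta)\chi^2 .
\end{equation}
Define $\epsilon=\frac12\mathcal R[g]$, which solves (\ref{eq:con}) exactly. Determine $c_q(\eta)$ from the linear equation $N_q=N_{q,\e}$. This gives a microcanonical family.

For $h=\phi\,g_\e$ one has $\delta\epsilon=-\nabla^2\phi-\epsilon\phi$. As $\omega\to\infty$ we therefore get $\delta z=\xi\chi\cos\omega\rho+o(1)$, since $c_q'(0)\to0$ by the Riemann--Lebesgue lemma. Every term of $Q$ contains at most two derivatives in total, so $Q(h)=O(\omega^{-2})$. Thus
\begin{equation}\label{eq:limit}
\delta^2S\longrightarrow\frac14\int\chi^2s''(\xi,\xi)\,d\mathcal V>0 .
\end{equation}
In the same way, a negative direction of $s''$ gives $\delta^2S<0$.

Now let $W=0$ on a connected open set. There $dP=0$, so $\epsilon$ is constant. Also $\nabla^2f=-\epsilon f\neq0$, so every open subset contains a point and a direction with $f'\neq0$. In that direction $z'$ has no $\epsilon$ component. For $\xi=z'+t(1,0,\dots,0)$, Eq. (\ref{eq:hess}) gives
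\begin{equation}\label{eq:indef}
s''(\xi,\xi)=2t\,\beta f'+t^2\,\partial_\epsilon^2s .
\end{equation}
This takes both signs for small $t$, so the equilibrium is a saddle point. Modes with disjoint supports contribute additively to $\delta^2S$, so there are infinitely many unstable ones. This proves (A). On a spherical background one may take $O$ to be a shell and $\rho$ the proper radius, so the instability already occurs among the spherical perturbations of \cite{Roupas23}.

It remains to treat $w<-1$ and $T<0$. Take $O$ such that $W\neq0$ on it. Keep $g=g_\e$ and $\gamma n_q=n_{q,\e}$, and let $k=\eta\,\delta k$ be traceless and supported in $O$. Because $W\neq0$, the implicit function theorem solves (\ref{eq:con}) pointwise for $\epsilon$ and $v$. Then $\delta z=0$ and
\begin{equation}\label{eq:kin}
\delta^2S=-\frac12\int\frac1T\left(|\delta k|^2+\frac{|{\rm div}\,\delta k|^2}{W}\right)d\mathcal V .
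\end{equation}
If $T>0$ and $W<0$, this is positive for $\delta k=\chi\cos(\omega\rho)\,(d\rho\otimes d\rho-\frac13g_\e)$ and large $\omega$.

If $T<0$, we may assume $W\neq0$ somewhere, since otherwise (A) applies. In Euclidean space take a constant vector $\mathbf e\neq0$ and the operators $\mathbf A=\mathbf e\times\nabla$ and $\mathbf B=\nabla\times\mathbf A$. The tensor $(A_iB_j+A_jB_i)\chi$ is nonzero, compactly supported, traceless and divergence free. Rescale it, at fixed amplitude, into a normal coordinate ball of radius $\ell$, and let $\delta k$ be its $g_\e$-traceless part. On that ball $g_\e$ is Euclidean up to $O(\ell^2)$, with first derivatives $O(\ell)$. Hence ${\rm div}\,\delta k=O(\ell)$, and (\ref{eq:kin}) is positive for small $\ell$. This completes (B).

All these families leave the state unchanged outside $O$ and conserve the $N_q$. The instabilities therefore hold in every ensemble. They also survive the inclusion of the entropy of a horizon outside $O$.

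\subsection{Spherical equilibria above $w=-1$}

Let $g_\e=dr^2/V+r^2d\Omega$ on $0\leq r\leq R$, with a regular centre and $V>0$. Primes on radial functions now denote $d/dr$. Define
\begin{gather*}
\bar\epsilon=\frac3{r^3}\int_0^r\epsilon\,r^2dr,\qquad
\Delta=\epsilon-\bar\epsilon,\qquad B=-(\bar\epsilon+3P),\\
u_\e=V^{-1/2},\qquad x=-\frac{rf'}{f},\qquad j=\frac{r(fu_\e)'}{fu_\e}.
\end{gather*}
The Tolman--Oppenheimer--Volkoff equations read
\begin{equation}\label{eq:tov}
V=1-\frac{r^2\bar\epsilon}3,\quad x=\frac{r^2B}{6V},\quad j=\frac{r^2W}{2V},\quad rP'=xW,\quad r\bar\epsilon'=3\Delta .
\end{equation}
By substitution and differentiation they give
\begin{gather}
1+r^2P=V(1-2x),\qquad rV'=-2V(x+j),\qquad 2V(1+x+j)=2+r^2\Delta,\label{eq:id1}\\
rx'+(1+j)(1-x)=V^{-1}+2x^2 .\label{eq:id2}
\end{gather}

Assume the hypotheses of (C), so that $\beta>0$, and set $\kappa=-T^{-1}(s''^{-1})_{\epsilon\epsilon}>0$. Equation (\ref{eq:hess}) and the Cauchy--Schwarz inequality give
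\begin{equation}\label{eq:kappa}
r\epsilon'=\kappa x,\qquad s''(\delta z,\delta z)\leq-\frac{\beta f}{\kappa}\,\delta\epsilon^2 .
\end{equation}
At the centre $B=-(\epsilon+3P)>0$. As long as $B>0$, the density increases outward, so $B\geq-(\epsilon+3P)>0$. Thus $B>0$ throughout, and $\epsilon$ and $P$ both increase outward. It follows that $x/r^2$ and $\Delta/r^2$ are smooth and positive, including at the centre. Moreover $W-\Delta=P+\bar\epsilon>W(0)\geq0$ for $r>0$.

Put $C=2W+\Delta$. The bound on $w$ is now used through the identity $C-B=3\epsilon+5P$. For $r>0$ we obtain
\begin{equation}\label{eq:bounds}
0<\Delta<W,\qquad 2W<C\leq B,\qquad r^2\Delta<2 .
\end{equation}
The last inequality follows from $3\Delta<B<2\bar\epsilon$ and $V>0$.

The terms in $\delta k$ and $\delta v$ in (\ref{eq:d2S}) are negative unless both vanish, so we drop them. To evaluate $Q$, foliate an arbitrary metric $g$ by the spheres $r={\rm const.}$ Let $u=|dr|_g^{-1}$ be the lapse of the foliation. Let $K$, $H$, $\sigma$ and $D$ be the Gauss curvature, mean curvature, traceless second fundamental form and connection of the leaves. In equilibrium $K_\e=r^{-2}$, $H_\e=2\sqrt V/r$ and $\sigma=0$. The standard decomposition of the scalar curvature is
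\begin{equation}\label{eq:R}
\tfrac12\mathcal R=K-\partial_\perp H-\tfrac34H^2-\tfrac12|\sigma|^2-u^{-1}D^2u ,
\end{equation}
where $\partial_\perp$ is the unit normal derivative. Integrating the $\partial_\perp H$ term by parts cancels the wall term of $F$ and leaves
\[
F[g]=\int_0^Rdr\oint\left[fu\left(K+P+\tfrac14H^2-\tfrac12|\sigma|^2\right)+f'H\right]dA .
\]
Let $b=\frac12(1-x)fH_\e$. From (\ref{eq:id1}) and (\ref{eq:id2}),
\[
f'=-\tfrac12xfu_\e H_\e,\qquad P=\tfrac14(1-2x)H_\e^2-K_\e,\qquad b'=-fu_\e\left(K_\e+\tfrac12xH_\e^2\right).
\]
With these, the integrand of $F$ equals $I+fu_\e K+b'+b\,uH$ identically, where
\[
I=f\left\{(u-u_\e)\left[K-K_\e+\tfrac12xH_\e(H-H_\e)\right]+\tfrac14u(H-H_\e)^2-\tfrac12u|\sigma|^2\right\}.
\]
The integral of $fu_\e K$ does not depend on $g$, by the Gauss--Bonnet theorem. If $\mathcal A(r)$ is the area of a leaf, then $\oint(b'+b\,uH)\,dA=(b\mathcal A)'$, whose integral is fixed by the area of the wall. We arrive at the exact identity
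\begin{equation}\label{eq:exact}
F[g]-F[g_\e]=\int_0^Rdr\oint I\,dA .
\end{equation}

We expand the perturbation in spherical harmonics of even and odd parity \cite{RW}. Each mode is smooth and obeys the linearized wall conditions. Different modes are orthogonal in (\ref{eq:d2S}), so they can be treated separately.

For odd parity $\delta u=\delta K=\delta H=0$, and $Q=-\frac12\int f|\delta\sigma|^2d\mathcal V\leq0$.

For even parity, let $Y$ be a real normalized harmonic of degree $l$, and set $L=l(l+1)$ and $\lambda=L-2$. Let $Y_{AB}$ be the traceless Hessian of $Y$ on the unit sphere. Its squared norm integrates to $L\lambda/2$, and its double divergence is $(L\lambda/2)Y$. Write
\begin{equation}
\delta u=u_\e\alpha Y,\quad \delta H=H_\e\tau Y,\quad \delta K=\frac{\lambda\zeta}{r^2}Y,\quad
\delta\sigma_{AB}=\frac{2r\sqrt V}{L}\,\theta\,Y_{AB}.
\end{equation}
There is no $\theta$ term for $l\leq1$, and $\delta K=0$ for $l=1$. The wall conditions give $\tau(R)=\lambda\zeta(R)=0$. Equation (\ref{eq:exact}) becomes
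\begin{equation}\label{eq:Qmode}
Q=\int_0^Rfu_\e\left[\alpha(\lambda\zeta+2Vx\tau)+V\tau^2-\frac\lambda LV\theta^2\right]dr .
\end{equation}

\subsection{Non-radial perturbations}

Let $l\geq2$. Along the foliation the Gauss curvature obeys
\[
u\,\partial_\perp K=D^AD^B(u\sigma_{AB})-\tfrac12D^2(uH)-uHK ,
\]
which linearizes to
\begin{equation}\label{eq:kinem}
r\zeta'=\alpha+\tau+\theta .
\end{equation}
A gauge vector $X$ with radial component $r\phi(r)Y$ displaces the leaves. The variation formulas for $K$ and $H$, with $-H_\e'/u_\e=(2+r^2\Delta)/r^2$, give
\begin{equation}\label{eq:gauge}
\zeta\to\zeta+\phi,\qquad \tau\to\tau+\frac{\lambda-r^2\Delta}{2V}\,\phi .
\end{equation}
The combination $G=\lambda\zeta-2V(1-x)\tau$ therefore changes by
\[
\left[r^2\Delta+x(\lambda-r^2\Delta)\right]\phi .
\]
Since $\lambda\geq4$, the bracket is $r^2$ times a smooth positive function, by (\ref{eq:bounds}). So there is a unique $\phi$ that sets $G=0$, and it vanishes at the wall because $G(R)=0$.

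We check that this gauge transformation is smooth at the centre. By the Gauss equation, $(\lambda\zeta-2V\tau)Y=r^2\delta\,{\rm sec}$, where ${\rm sec}$ is the sectional curvature of the plane tangent to the leaf. Writing the unit normal as $\nabla r^2/|\nabla r^2|$ shows that $r^2\delta\,{\rm sec}$ and $r^3\delta H$ are smooth functions on the ball, and that the first is $O(r^2)$. Thus $GY$ is smooth, which means that $G/r^l$ is a smooth function of $r^2$. The same then holds for $r^{2-l}\phi$. With $\nabla_0$ the Euclidean gradient,
\begin{equation}\label{eq:X}
X=l^{-1}r^{2-l}\phi\;\nabla_0(r^lY)
\end{equation}
is smooth, vanishes on the wall, and has the required radial component.

In the gauge $G=0$ we have $\lambda\zeta+2Vx\tau=2V\tau$. Eliminating $\alpha$ from (\ref{eq:Qmode}) with (\ref{eq:kinem}) gives
\[
Q=\int_0^Rfu_\e V\left[2r\tau\zeta'-\tau^2-2\tau\theta-\frac\lambda L\theta^2\right]dr .
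\]
In the first term we insert $\zeta=2(1-x)V\tau/\lambda$ and integrate by parts. The end points do not contribute, since $\tau$ is bounded and $\tau(R)=0$. That term becomes
\[
-\frac2\lambda\int_0^Rfu_\e V^2\tau^2\left[rx'+(1+j)(1-x)\right]dr ,
\]
and (\ref{eq:id2}) turns the total into a sum of squares:
\begin{equation}\label{eq:sos}
Q=-\int_0^Rfu_\e V\left[\frac L\lambda\left(\tau+\frac\lambda L\theta\right)^2+\frac4\lambda Vx^2\tau^2\right]dr\leq0 .
\end{equation}
The matter term in (\ref{eq:d2S}) is nonpositive in any gauge, so $\delta^2S\leq0$. Equality requires $\delta z=0$ and $\tau=\theta=0$, and hence $\zeta=\alpha=0$.

For $l=1$ we use (\ref{eq:gauge}) to set $\tau=0$, by taking $\phi=2V\tau/(r^2\Delta)$. Now $2V\tau Y=-r^2\delta\,{\rm sec}$ is smooth and $O(r^2)$, so $\tau/r^3$ is a smooth function of $r^2$. Hence (\ref{eq:X}) is again smooth and vanishes on the wall. In this gauge $Q=0$, and (\ref{eq:R}) gives $\delta\epsilon=-\Delta\,\alpha Y$. Thus $\delta^2S\leq0$, with equality only if $\delta z=0$ and $\alpha=0$.

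The Newtonian analogue of this result for ordinary stars is the Antonov--Lebovitz theorem \cite{BT}.

\subsection{Radial perturbations}

For $l=0$ we choose the gauge in which $r$ remains the areal radius, and write $\delta V=-yY/r$. Then
\[
\zeta=0,\qquad \alpha=-\tau=\frac{y}{2rV},\qquad r^2\delta\epsilon=y'Y ,
\]
with $y=O(r^3)$ and $y(R)=0$. Equations (\ref{eq:d2S}), (\ref{eq:kappa}) and (\ref{eq:Qmode}) give
\begin{equation}\label{eq:radial}
\delta^2S\leq\beta\int_0^Rfu_\e\left[\frac{(1-2x)y^2}{4r^2V}-\frac{y'^2}{2\kappa r^2}\right]dr ,
\end{equation}
with equality when $p=0$.

Let $\psi$ be locally Lipschitz on $(0,R]$, with $\psi$ and $r\psi'$ of order $r^{-2}$ at most near the centre. Add the nonnegative term $(y'/r+\kappa\psi y)^2/2\kappa$ inside the bracket of (\ref{eq:radial}) and integrate the cross term by parts. We get
\begin{gather}
\delta^2S\leq\frac\beta2\int_0^Rfu_\e\frac{y^2}{r^2}\,\mathcal E[\psi]\,dr,\label{eq:ric}\\
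\mathcal E[\psi]=-r\psi'+(1-j)\psi+\kappa r^2\psi^2+\frac{1-2x}{2V}.\nonumber
\end{gather}
We need a $\psi$ with $\mathcal E[\psi]<0$, although $\kappa$ can be arbitrarily large.

Start from $\psi_0=-B/(2VC)$. From (\ref{eq:tov}) and (\ref{eq:kappa}),
\begin{gather*}
rB'=-3\Delta-3xW,\qquad rC'=3r\epsilon'-3\Delta+2xW,\\
\kappa r^2=6Vr\epsilon'/B,\qquad jB=3xW .
\end{gather*}
The terms containing $\epsilon'$ cancel in $\mathcal E[\psi_0]$, which removes $\kappa$ from the problem. What remains is
\begin{equation}
VC^2\,\mathcal E[\psi_0]=(C-B)(W-\Delta)+x\left[C(W-\Delta)+B(W+\Delta)\right].
\end{equation}
By (\ref{eq:bounds}) the right side is at most $2xBW\leq xBC$. Therefore
\begin{equation}\label{eq:E0}
2V\mathcal E[\psi_0]\leq2xB/C .
\end{equation}

To absorb this remainder, put $U=-r^2P=1-V(1-2x)$ and take
\begin{equation}
\psi=\max(1-U,0)\,\psi_0 .
\end{equation}
Since $r^2W=6VxW/B\leq3x$, we have
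\begin{equation}\label{eq:U}
rU'=2U-r^2xW\geq2U-3x^2 .
\end{equation}
At $U=1$ we have $x=1/2$ and so $U'>0$. Hence $U=1$ at no more than one radius.

Where $U>1$, we have $\psi=0$ and $x>1/2$, so $\mathcal E[\psi]<0$.

Where $U<1$, we have $x<1/2$, and $V\leq1$ gives $U\geq2x$. We use $(1-U)^2\leq1-U$ in the quadratic term, followed by (\ref{eq:E0}), $B/C\geq1$ and (\ref{eq:U}):
\begin{align*}
2V\mathcal E[\psi]&\leq(1-U)\,2V\mathcal E[\psi_0]-\frac BC\,rU'+U(1-2x)\\
&\leq\frac BC\left[2x(1-U)-rU'+U(1-2x)\right]\\
&\leq\frac BC\left[2x-U-4xU+3x^2\right]\leq-5x^2\frac BC .
\end{align*}
Thus $\mathcal E[\psi]<0$ almost everywhere, and $\delta^2S<0$ unless $y=0$. If $y=0$, then $Q=0$ and $\delta^2S<0$ unless $\delta z=0$.

We have shown that $\delta^2S\leq0$ in every mode. In each case of equality, $\delta z=\delta u=\delta H=\delta\sigma=0$ in the chosen gauge. If $q$ is the metric of the leaves and $\mathbf b$ the shift, this says $\partial_r(\delta q/r^2)=\mathcal L_{\delta\mathbf b}\,d\Omega$. Since $\delta q(R)=0$, we get $h=\mathcal L_Xg_\e$ with $X=-\int_r^R\delta\mathbf b\,dr$. This field extends smoothly to the centre, because its second derivatives are linear in $X$ and $\nabla h$ with smooth coefficients. So the mode is pure gauge. A convergent sum of pure gauge modes is pure gauge, by Korn's inequality. This proves (C).

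\subsection{Optimality of $w=-3/5$}

We construct an equilibrium whose density rises steeply just outside a small core. Fix $0<\nu<1/5$. Let $\Theta$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[1+\nu,\infty)$. With $\varrho=r/R$ and $0<\varrho_1<1/4$, prescribe
\begin{equation}
\epsilon=\hat\epsilon(\varrho)=1+\nu(1+\varrho^2)+\tfrac23(1+2\nu)\,\Theta(\varrho/\varrho_1).
\end{equation}
Solve (\ref{eq:tov}) with $P(0)=-1$ and $f(0)=1$. For small $R$ the solution exists on $0\leq\varrho\leq1$. As $R\to0$ we have, uniformly,
\[
P\to-1,\qquad f\to1,\qquad V\to1,\qquad x\to0,\qquad B\to B_0=3-\bar\epsilon\in(0,2).
\]
In particular $-1<w\leq-3/(5+10\nu)+o(1)$.

The density is a smooth function of $r^2$ with positive derivative, so $s=fW$ is a smooth function of $\epsilon$. From $dP=-W\,d\ln f$ we obtain $ds/d\epsilon=f>0$ and $d^2s/d\epsilon^2=f'/\epsilon'<0$, including at the centre. We extend $s$ smoothly to a slightly larger interval. The solution is then an equilibrium of this fluid, with $p=0$, $\beta=1$, $T>0$ and $s''<0$.

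Perturb it by $V\to V-\eta\,yY/r$, with $y=\Theta(\varrho/\varrho_1)\chi(\varrho)$. Here $\chi=1$ on $[0,1/2]$ and $\chi=0$ near $\varrho=1$. The mass and radius are unchanged. Equation (\ref{eq:radial}) is an equality, and with dots denoting $d/d\varrho$ it gives
\begin{equation}
\lim_{R\to0}4R\,\delta^2S=\int_0^1\left[\frac{y^2}{\varrho^2}-\frac{B_0\,\dot y^2}{3\varrho\,\dot{\hat\epsilon}}\right]d\varrho .
\end{equation}
The first term contributes at least $1/[(1+\nu)\varrho_1]-2$. Across the step, $\varrho\geq\varrho_1$ and $\dot{\hat\epsilon}\geq\frac23(1+2\nu)\dot y\geq0$, so the second term costs at most $1/[(1+2\nu)\varrho_1]$ there. Its only other contribution comes from $[1/2,1]$ and is bounded independently of $\varrho_1$. The limit is therefore at least
\[
\frac1{\varrho_1}\left(\frac1{1+\nu}-\frac1{1+2\nu}\right)-{\rm const.},
\]
which is positive for small $\varrho_1$. Choosing first $\nu$, then $\varrho_1$, and then $R$ small proves (D).

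The threshold is related to Seidov's criterion for a small core of a new phase in an ordinary star \cite{Seidov}, whose marginal case is $3(\epsilon_{\rm out}+P)=2\epsilon_{\rm core}$. For a core of pure dark energy, $\epsilon_{\rm core}=-P$, this reads $3\epsilon_{\rm out}+5P=0$.

\section{Conclusion}

The dark energy equilibrium is thermodynamically unstable for every smooth entropy density that admits it at finite temperature. The reason is Eq. (\ref{eq:indef}). Tolman's law makes the temperature vary in space while the energy density and the ratios $\mu_q/T$ stay constant, and no concave entropy allows this.

Statements (B) and (C) also give a necessary and sufficient criterion. \emph{A spherical equilibrium with $w\leq-3/5$ and nondegenerate $s''$ is stable if and only if $T>0$, $s''<0$ and $w\geq-1$ everywhere.} The criterion is local and does not involve the size of the cavity. By (D), it fails if $-3/5$ is replaced by any larger number.

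For example, a cosmological constant $\epsilon_\Lambda$ together with radiation has $s\propto(\epsilon-\epsilon_\Lambda)^{3/4}$. It is stable in any spherical cavity in which the radiation density nowhere exceeds $\frac37\epsilon_\Lambda$. Such equilibria approach de Sitter space as the radiation cools. The instability at $w=-1$ therefore does not extend to all nearby quintessence-like equilibria.

Our stability statement concerns the second variation in the microcanonical ensemble. We make no claim about finite perturbations, growth rates, or equilibria whose Hessian $s''$ is negative semidefinite and singular.

\end{document}
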